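\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Gram}{\operatorname{Gram}}
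\newcommand{\ts}{\theta^\star}
\newcommand{\bq}{\bar q}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\teta}{\widetilde\eta}

\title{Sharp rates and efficient calibration of individual-based epidemic models on contact networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Categorical Approximate Likelihood (CAL) of Rimella, Whiteley, Jewell, Fearnhead and Whitehouse is a deterministic substitute for the intractable likelihood of a partially observed individual-based epidemic model. Its maximizer is known to be consistent, without a rate, when every pair among $N$ individuals interacts with weight $O(1/N)$ over a fixed horizon. We determine its behavior on arbitrary contact networks with bounded total weight per individual. If $D$ is the effective degree, the estimator is consistent as soon as $D\to\infty$, for horizons up to order $\log D$. At a fixed horizon its error is $O_P(N^{-1/2}+D^{-1})$, and it is asymptotically normal about a deterministic center, which can be taken to be the true parameter when $D\gg\sqrt N$. Examples show that each of these ranges and rates is sharp. Even under homogeneous mixing the estimator can be arbitrarily inefficient. We prove that the score of the exact likelihood is, to first order, an explicit sum of one-individual terms, and we use this to correct the estimator. The corrected estimator is efficient and agrees with the exact maximum likelihood estimator up to $o_P(N^{-1/2})$, however slowly $D$ diverges.
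\end{abstract}

\section{Introduction}

An individual-based model (IBM) of an epidemic gives each member of a population a disease state, a set of attributes and a set of contacts. Such models can use individual test results and covariates directly. The price is that the states are hidden and dependent, so the likelihood is a sum over a set whose size is exponential in the population size $N$.

Rimella et al.\ \cite{CAL} avoid this sum by running one small filter per individual and coupling the filters through the estimated force of infection. The output is the Categorical Approximate Likelihood (CAL). Their main theorem says that the maximum CAL estimator is strongly consistent as $N\to\infty$, for a fixed horizon, independent and identically distributed covariates, and pairwise interactions of size $O(1/N)$. It does not say how accurate the estimator is, how its uncertainty should be quantified, or how it compares with exact maximum likelihood. It also excludes sparse contact networks.

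We answer these questions for general weighted networks and deterministic attributes. The network enters the error bounds through one number $\delta_N$, the inverse of an effective degree. Our contributions are the following. \textbf{(1)} The maximum CAL estimator is strongly consistent whenever $\delta_N\to0$, and the horizon may grow logarithmically in the degree. \textbf{(2)} At a fixed horizon, its error is a bias of order at most $\delta_N$ plus an asymptotically Gaussian term of order $N^{-1/2}$, whose covariance is explicit. \textbf{(3)} Whenever $\delta_N\to0$, we identify the score and the Fisher information of the \emph{exact} likelihood, and hence the information that the CAL loses. \textbf{(4)} We give a correction that removes both the bias and this loss, throughout the range $\delta_N\to0$. \textbf{(5)} We show by example that the ranges and rates in (1) and (2) cannot be improved. Contributions (2)--(4) go beyond \cite{CAL} already in the dense setting considered there.

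The rest of this section gives an example and reviews earlier work. Section \ref{sec:model} defines the model, and Section \ref{sec:CAL} the CAL and its correction. Section \ref{sec:theory} states the theorems and explains how they are proved. Section \ref{sec:examples} contains the sharpness examples and Section \ref{sec:discussion} the limitations. The proofs are in the appendices.

\subsection{Motivating example}\label{sec:SIS}

Take the Susceptible-Infective-Susceptible (SIS) model of \cite{CAL} and place it on a graph. Individual $n$ has a bounded covariate vector $c_n$, and $a_{nk}\ge0$ is the weight of the contact between $n$ and $k$. If $n$ is susceptible at time $t$, it is infective at time $t+1$ with probability
\[
1-\exp\Big(-\epsilon-\beta e^{c_n^\top b_S}\sum_k a_{nk}\,e^{c_k^\top b_I}\,\mathbf 1\{k\text{ is infective at time }t\}\Big),
\]
where $\epsilon$ is a background infection rate. An infective recovers with a probability that depends on $c_n$. At each time, each individual may be tested, and tests may be wrong.

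Homogeneous mixing corresponds to $a_{nk}=1/N$. On a $D$-regular graph we put $a_{nk}=1/D$ on the edges, and then $\delta_N=1/D$. The graph might be an expander, a lattice with a wide interaction range, or a union of separate communities. Our results apply to all of these, and the graphs need not converge in any sense. The case $\epsilon=0$, which violates the support condition of \cite{CAL}, is treated in Proposition \ref{prop:zero}.

\subsection{Related work}

The closest result is Theorem 1 of \cite{CAL}, which builds on the consistency theory of \cite{PAL} for compartmental models. The CAL, the comparison with a ``saturated'' population of independent individuals, and the Kullback--Leibler form of the contrast all come from \cite{CAL}.

The accuracy of mean-field approximations to the \emph{dynamics} on a network has been studied extensively. The coupling with independent individuals that we use for consistency appears in \cite{BMP,HMP}, and \cite{HMP} proves a central limit theorem for dense binary models. The normalized Frobenius norm of the weight matrix is known to govern the error \cite{HMP,HK,KR}, and the order $N^{-1/2}+D^{-1}$ is familiar for population averages \cite{KR,DK}. For diffusions on graphs, \cite{SY} proves a central limit theorem that covers degrees much larger than $\sqrt N$. The resolvent form of mean-field fluctuation variances is classical \cite{ST}. These works do not concern likelihoods with hidden states.

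Local asymptotic normality and efficiency are known for several mean-field systems in which the particles' states are observed \cite{DMH,DLV,NPK}. There the likelihood is explicit. Here it is not, and the system is neither exchangeable nor dense.

Several general devices are borrowed: sandwich covariances \cite{White}, optimal estimating functions \cite{Godambe}, bias removal by simulation \cite{GMR,Kuk}, martingale concentration for dependent variables \cite{KoRa}, and the treatment of likelihood ratio fields in \cite{IH}. The sum of one-site conditional residuals in \eqref{eq:U} is a standard object in Stein's method for spin systems \cite{Chatterjee}. We use it to identify a conditional expectation.

\section{Individual-based compartmental model}\label{sec:model}

\subsection{Notation}

Let $[N]=\{1,\dots,N\}$ and let $\mathbb O_M$ be the set of standard basis vectors of $\R^M$. Sums over $n$ and $k$ run over $[N]$. We write $|\cdot|$ for Euclidean and operator norms, $\top$ for transposition, and $u[f]=\sum_\zeta u(\zeta)f(\zeta)$ for the integral of $f$ against a measure $u$ on a finite set. Inequalities between vectors hold entrywise. The parameter $\theta$ lies in a compact set $\Theta\subset\R^p$. Every ingredient of the model may depend on $N$.

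\subsection{Model}

\paragraph{Latent dynamics.} Individual $n$ has state $x_{n,t}\in\mathbb O_M$ at times $t=0,\dots,T$. The initial states are independent, with laws $p_{0,n}(\theta)$. The field acting on $n$ at time $t$ is
\[
\eta_{n,t}=\sum_k d_{nk}(\theta)\,x_{k,t}\in[0,1]^r,
\]
where $d_{nk}(\theta)$ is an $r\times M$ matrix with nonnegative entries. Given the past, the individuals move independently from time $t$ to time $t+1$, with transition matrices $K_n(\eta_{n,t},\theta)$.

\paragraph{Observations.} Given all the states, the observations $y_{n,t}\in\mathbb O_{M+1}$, $1\le t\le T$, are independent, and $y_{n,t}$ has law $x_{n,t}^\top G_n(\theta)$ for a stochastic matrix $G_n(\theta)$. We write $y_n=y_{n,1:T}$ and $\bY=(y_1,\dots,y_N)$.

\medskip
The model of \cite{CAL}, conditional on its covariates $w_1,\dots,w_N$, is the case $r=1$ and $d_{nk}(\theta)=N^{-1}d(w_n,w_k,\theta)^\top$, with $p_{0,n}$, $K_n$ and $G_n$ depending on $n$ through $w_n$.

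\subsection{Exact likelihood}

Write $z_n=(x_{n,0:T},y_{n,1:T})$ for the path of individual $n$, and $\bz=(z_1,\dots,z_N)$. If $n$ were exposed to a prescribed field $e=(e_0,\dots,e_{T-1})\in[0,1]^{rT}$, a path $\zeta=(x_{0:T},y_{1:T})$ would have probability
\[
q_n(\zeta;e,\theta)=x_0^\top p_{0,n}(\theta)\prod_{t=1}^T\big(x_{t-1}^\top K_n(e_{t-1},\theta)x_t\big)\big(x_t^\top G_n(\theta)y_t\big).
\]
Under Assumption \ref{as:support} below, the support $\cZ_n$ of this law does not depend on $(e,\theta)$. We only consider paths in $\cZ_n$, and put $l_n=\log q_n$. Let $y(\zeta)=y_{1:T}$, let $x(\zeta)$ be the stacked vector $(x_0,\dots,x_{T-1})$, and let $D_{nk}$ be the block-diagonal matrix with $T$ blocks equal to $d_{nk}$. The law of the population is
\begin{equation}\label{eq:joint}
\PP_\theta(\bz)=\prod_n q_n(z_n;\eta_n,\theta),\qquad \eta_n=\sum_kD_{nk}(\theta)x(z_k).
\end{equation}
The exact likelihood $\PP_\theta(\bY)$ is the sum of \eqref{eq:joint} over all hidden states. We denote any of its maximizers over $\Theta$ by $\hat\theta_N^{\rm ML}$.

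\section{The CAL and its correction}\label{sec:CAL}

\subsection{Approximate filtering}

Let $m_n(y;e,\theta)$ be the law of the observations under $q_n(\cdot;e,\theta)$. Let $\pi_{n,t}(y;e,\theta)$ be the conditional mean of $x_t$ given $y_{1:t}$ under the same law; it depends on $e$ only through $e_{0:t-1}$. We regard both as functions of the path.

It is convenient to define the CAL with distributions in place of data. Let $\cU$ be the set of $u=(u_1,\dots,u_N)$, where $u_n$ is a probability on $\cZ_n$. We identify $\bz$ with the corresponding vector of point masses. For $u\in\cU$ define, recursively in $t$,
\begin{equation}\label{eq:CAL}
\begin{split}
\teta_{n,t}(u;\theta)&=\sum_kd_{nk}(\theta)\,u_k\big[\pi_{k,t}(\cdot;\teta_k(u;\theta),\theta)\big],\\
\ell(u;\theta)&=\sum_nu_n\big[\log m_n(\cdot;\teta_n(u;\theta),\theta)\big].
\end{split}
\end{equation}
Then $\ell(\theta):=\ell(\bz;\theta)$ depends on $\bY$ alone. It is the log-CAL, because Algorithm 1 of \cite{CAL} is the forward algorithm for each $m_n$, run with the field $\teta_n$. The \emph{maximum CAL estimator} $\hat\theta_N$ is any maximizer of $\ell$ over $\Theta$.

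\subsection{Saturated process and linear response}\label{sec:response}

In the \emph{saturated process} at $\theta$, the individuals are independent with laws $\bq=\bq(\theta)\in\cU$, defined recursively in time by
\[
\bq_n=q_n(\cdot;\eta_n^\infty,\theta),\qquad \eta_n^\infty=\sum_kD_{nk}(\theta)\,\bq_k[x].
\]
The tower property and induction on $t$ give $\teta_n(\bq(\theta);\theta)=\eta_n^\infty$. Hence, for a data-generating parameter $\ts$, the contrast
\begin{equation}\label{eq:contrast}
\begin{split}
\cC_{N,T}(\theta)&:=N^{-1}\{\ell(\bq(\ts);\theta)-\ell(\bq(\ts);\ts)\}\\
&=-\frac1N\sum_n\mathrm{KL}\Big(m_n\big(\cdot;\eta_n^\infty(\ts),\ts\big)\,\Big\|\,m_n\big(\cdot;\teta_n(\bq(\ts);\theta),\theta\big)\Big)
\end{split}
\end{equation}
is nonpositive and vanishes at $\ts$.

The remaining definitions require smoothness (Assumption \ref{as:smooth}), and all depend on $\theta$. An \emph{array} is a family $f=(f_n)$ of functions $f_n:\cZ_n\to\R$. It is \emph{centered} if $\bq_n[f_n]=0$ for all $n$. We use
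\[
\langle f,g\rangle=\frac1N\sum_n\bq_n[f_ng_n],\qquad\|f\|^2=\langle f,f\rangle,\qquad\|f\|_\infty=\max_{n,\zeta}|f_n(\zeta)|.
\]
Operators act componentwise on $\R^p$-valued arrays, and $\Gram(f)=\langle f,f^\top\rangle$. Let $\cH_Y$ be the space of centered arrays for which $f_n(\zeta)$ depends only on $y(\zeta)$. The \emph{influence function} of a smooth function $F$ on $\cU$ is the centered array
\[
\dot F_k(\zeta)=\frac{d}{dv}F\big(\bq_1,\dots,(1-v)\bq_k+v\mathbf 1_\zeta,\dots,\bq_N\big)\Big|_{v=0}.
\]

Put $\sigma_n(\zeta)=\partial_el_n(\zeta;\eta_n^\infty,\theta)$. The effect of one individual on the others is described by an operator $\cA$, which we list with its adjoint:
\begin{equation}\label{eq:A}
(\cA f)_k=\sum_n\bq_n[f_n\sigma_n]^\top D_{nk}(x-\bq_k[x]),\qquad
(\cA^*g)_n=\sigma_n^\top\sum_kD_{nk}\,\bq_k\big[g_k(x-\bq_k[x])\big].
\end{equation}
If every $f_n$ depends only on the path up to time $t$, then the components of $\bq_n[f_n\sigma_n]$ corresponding to $e_t,e_{t+1},\dots$ vanish. So $\cA f$ depends only on the path up to time $t-1$, and is zero if $t=0$. Therefore $\cA^{T+1}=0$, and we can define
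\[
\cR=(\Id-\cA)^{-1}=\Id+\cA+\dots+\cA^T.
\]

Let $\psi\in\cH_Y^p$ be the influence function of $u\mapsto\partial_\theta\ell(u;\theta)$. The curvature of the CAL and the sandwich covariance are
\[
H_N(\theta)=-N^{-1}\partial_\vartheta^2\ell(\bq(\theta);\vartheta)\big|_{\vartheta=\theta},\qquad V_N(\theta)=H_N^{-1}\Gram(\cR\psi)H_N^{-1}.
\]

\subsection{The corrected estimator}

Define the centered $\R^p$-valued array
\[
s_n=\partial_\theta l_n(\cdot;e,\theta)\big|_{e=\eta_n^\infty}+\sigma_n^\top\sum_k(\partial_\theta D_{nk})\,\bq_k[x],
\]
where the formula is read one coordinate of $\theta$ at a time. For each coordinate, solve a linear least-squares problem, and set
\begin{equation}\label{eq:fo}
f^\circ(\theta)=\operatorname*{argmin}_{f\in\cH_Y}\|s-\cR f\|,\qquad I_N(\theta)=\Gram(\cR f^\circ),\qquad \Psi_\theta(\bY)=\frac1N\sum_nf_n^\circ(\theta)(y_n).
\end{equation}
Algorithm \ref{alg} matches the observed value of $\Psi_{\hat\theta_N}$ to its expectation under the exact model. If $I_N(\hat\theta_N)$ is singular, it returns $\hat\theta_N$.

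\begin{algorithm}[ht]
\caption{Corrected CAL estimator}\label{alg}
\begin{algorithmic}
\Require data $\bY$, maximum CAL estimator $\hat\theta_N$, number of simulations $B_N\ge1$
\State $\vartheta_0=\hat\theta_N$
\For{$i=0,\dots,\lceil\log_2N\rceil-1$}
\State Let $\hat\mu_i$ be the average of $\Psi_{\hat\theta_N}$ over $B_N$ new independent simulations from $\PP_{\vartheta_i}$
\State Let $\vartheta_{i+1}$ be the projection on $\Theta$ of $\vartheta_i+I_N(\hat\theta_N)^{-1}\{\Psi_{\hat\theta_N}(\bY)-\hat\mu_i\}$
\EndFor
\State Return the last iterate, $\tilde\theta_N$
\end{algorithmic}
\end{algorithm}

On denser networks one deterministic step will suffice:
\begin{equation}\label{eq:onestep}
\check\theta_N=\hat\theta_N+I_N(\hat\theta_N)^{-1}\Psi_{\hat\theta_N}(\bY).
\end{equation}
For fixed $T$, $M$, $r$ and $p$, one simulation or one application of $\cA$ takes $O(N+E)$ operations, where $E$ is the number of interacting pairs. The series \eqref{eq:series} below gives $f^\circ$ to sufficient accuracy in $O(\log N)$ applications. Thus the correction costs $O((N+E)B_N\log N)$.

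\section{Large-population theory of the maximum CAL estimator}\label{sec:theory}

\subsection{Notation, definitions and assumptions}

Data are generated by the exact model $\PP=\PP_{\ts}$. The dimensions $M,r,p$, the set $\Theta$ and the constant $L$ below do not depend on $N$.

Assumption \ref{as:network} bounds the total weight that an individual sends or receives. Any other uniform bound can be reduced to $1$ by rescaling the field. Only the dominating matrix is symmetric, so contacts may be directed. Assumptions \ref{as:support} and \ref{as:cont} are the support and continuity conditions of \cite{CAL}, made uniform over individuals. Assumption \ref{as:ident} names the set that the data identify. The last two assumptions are not needed for consistency.

\begin{assumption}\label{as:network}
There is a symmetric matrix $A=(a_{nk})$, with nonnegative entries and row sums at most $1$, such that every entry of $d_{nk}(\theta)$ is at most $a_{nk}$.
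\end{assumption}

We define
\[
\kappa_n=a_{nn}+\sum_ka_{nk}^2,\qquad\delta_N=\frac1N\sum_n\kappa_n,
\]
and call $1/\delta_N$ the \emph{effective degree}. In the model of \cite{CAL}, $\kappa_n=\delta_N=2/N$. Since $\delta_N$ is an average, the condition $\delta_N\to0$ allows $o(N)$ individuals to have very few contacts.

\begin{assumption}\label{as:support}
For each $n$, each entry of $p_{0,n}(\theta)$, $K_n(\eta,\theta)$ and $G_n(\theta)$ is either zero for all $(\eta,\theta)\in[0,1]^r\times\Theta$, or at least $1/L$ for all of them.
\end{assumption}

\begin{assumption}\label{as:cont}
The entries of $K_n$ are $L$-Lipschitz in $\eta$. There is a nondecreasing function $\omega$, independent of $N$ and with $\omega(0+)=0$, such that replacing $\theta$ by $\theta'$ changes the entries of $p_{0,n},K_n,G_n$ by at most $\omega(|\theta-\theta'|)$, and those of $d_{nk}$ by at most $a_{nk}\,\omega(|\theta-\theta'|)$.
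\end{assumption}

\begin{assumption}\label{as:ident}
There are a horizon $T_0$ and a set $\Theta^\star\ni\ts$ such that, for all $v>0$,
\[
\limsup_{N\to\infty}\ \sup\{\cC_{N,T_0}(\theta):\operatorname{dist}(\theta,\Theta^\star)\ge v\}<0.
\]
\end{assumption}

\begin{assumption}\label{as:smooth}
The horizon $T$ is fixed, and $\Theta$ is convex with nonempty interior. The entries of $p_{0,n},K_n,G_n,d_{nk}$ are $C^4$ in $(\eta,\theta)$. Their derivatives of orders $1$ to $4$ have norm at most $L$, and at most $La_{nk}$ in the case of $d_{nk}$.
\end{assumption}

\begin{assumption}\label{as:regular}
We have $T\ge T_0$ and $\Theta^\star=\{\ts\}$, the point $\ts$ is interior to $\Theta$, and the smallest eigenvalue of $H_N(\ts)$ is at least some $\lambda>0$ for all large $N$.
\end{assumption}

Assumption \ref{as:smooth} implies Assumption \ref{as:cont}.

\subsection{Main theorems and outline of the proofs}

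\paragraph{Consistency.} Put $\rho_N=\sqrt{\delta_N}+\omega(1/N)+\sqrt{(\log N)/N}$.

\begin{theorem}\label{thm:cons}
Under Assumptions \ref{as:network}--\ref{as:cont} there is $C_0=C_0(L,M,r,\Theta)$ such that, for all $N\ge2$ and $T\ge1$,
\[
\PP\Big(\sup_{\theta\in\Theta}\Big|\frac{\ell(\theta)-\ell(\ts)}N-\cC_{N,T}(\theta)\Big|>e^{C_0T}\rho_N\Big)\le N^{-2}.
\]
Suppose also that Assumption \ref{as:ident} holds, that $\delta_N\to0$, and that the horizon satisfies $T_0\le T_N\le(2C_0)^{-1}\log(1/\rho_N)$ for large $N$. Then $\operatorname{dist}(\hat\theta_N,\Theta^\star)\to0$ almost surely.
\end{theorem}

For a model that is Lipschitz in $\theta$ on a $D$-regular graph, $\log(1/\rho_N)$ is of order $\log D$.

The next corollary recovers the conclusion of \cite[Theorem 1]{CAL}. The argument there relies on a positive lower bound for nonzero probabilities and on continuity of the contrast. We state conditions for both explicitly.

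\begin{corollary}\label{cor:source}
Consider the model of \cite{CAL} under Assumptions 1--5 of that paper, with covariates drawn independently from $\Gamma$ and with $T$ fixed. Suppose that the nonzero entries of $p_0,K,G$ are bounded away from zero, and that $d$ is continuous in $\theta$ uniformly over the covariates. Let $\Theta^\star$ be the set of parameters whose limiting saturated process gives $y_{1:T}$ the same law as $\ts$ does, for $\Gamma$-almost every covariate. Then Assumptions \ref{as:network}--\ref{as:ident} hold for almost every covariate sequence, and $\operatorname{dist}(\hat\theta_N,\Theta^\star)\to0$ almost surely.
\end{corollary}

\paragraph{Rate and limit law.} From now on, $H_N$, $V_N$ and $I_N$ without an argument are evaluated at $\ts$.

\begin{theorem}\label{thm:clt}
Let Assumptions \ref{as:network}--\ref{as:regular} hold. There are constants $c,C>0$ with the following properties.
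\begin{enumerate}
\item[(a)] For all large $N$ and all $v>0$,
\[
\PP\big(|\hat\theta_N-\ts|>C\delta_N+vN^{-1/2}\big)\le Ce^{-cv^2}.
\]
\item[(b)] If $\delta_N\to0$, there are deterministic $\theta_N^\circ$ with $|\theta_N^\circ-\ts|\le C\delta_N$ such that
\[
\sqrt N\,V_N^{-1/2}(\hat\theta_N-\theta_N^\circ)\Rightarrow\mathcal N(0,\Id).
\]
One may replace $V_N$ by $V_N(\hat\theta_N)$. If $\sqrt N\delta_N\to0$, one may also replace $\theta_N^\circ$ by $\ts$.
\item[(c)] For large $N$ the eigenvalues of $V_N$ and $I_N$ lie in $[c,C]$, and
\[
V_N-I_N^{-1}=\Gram\big(\cR(H_N^{-1}\psi-I_N^{-1}f^\circ)\big).
\]
\end{enumerate}
\end{theorem}

When $\delta_N\gg N^{-1/2}$, the remainder in the linearization of the CAL score can be much larger than the fluctuations of that score. The proof rests on the fact that this remainder is almost deterministic. Its mean is $O(N\delta_N)$, and a Poincar\'e inequality shows that its variance is also $O(N\delta_N)$, which is $o(N)$.

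\paragraph{The exact score.} Let $\Delta_N(\theta)=\sqrt N\{\Psi_\theta(\bY)-\E_\theta\Psi_\theta(\bY)\}$. The next result needs no identifiability.

\begin{theorem}\label{thm:score}
Under Assumptions \ref{as:network}, \ref{as:support} and \ref{as:smooth} there are $C,\gamma>0$ such that, for all $N$ and all interior $\theta$,
\[
\E_\theta\big|N^{-1/2}\partial_\theta\log\PP_\theta(\bY)-\Delta_N(\theta)\big|^2+\big|\Cov_\theta\Delta_N(\theta)-I_N(\theta)\big|\le C\delta_N^\gamma.
\]
In particular, if $\delta_N\to0$, the exact Fisher information is $NI_N(\theta)+o(N)$.
\end{theorem}

The exact score is the conditional mean, given $\bY$, of the complete-data score. We identify it without analyzing the joint posterior of the hidden states. For any array $g$, the variable
\begin{equation}\label{eq:U}
U(g)=\sum_k\Big\{g_k(z_k)-\E_\theta\big[g_k(z_k)\mid y_k,(z_n)_{n\ne k}\big]\Big\}
\end{equation}
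satisfies $\E_\theta[U(g)\mid\bY]=0$ exactly. It involves only one-individual conditional laws, which are explicit, so it can be linearized. The normal equations of \eqref{eq:fo} then supply a $g$ for which the complete-data score equals $\sqrt N\Delta_N+U(g)$ up to a small error.

\paragraph{Efficiency.} Write $\Delta_N=\Delta_N(\ts)$.

\begin{theorem}\label{thm:eff}
Let Assumptions \ref{as:network}--\ref{as:regular} hold. In (a)--(c), suppose that $\delta_N\to0$.
\begin{enumerate}
\item[(a)] The exact model is locally asymptotically normal: $I_N^{-1/2}\Delta_N\Rightarrow\mathcal N(0,\Id)$ and, for every bounded sequence $h=h_N$,
\[
\log\frac{\PP_{\ts+h/\sqrt N}(\bY)}{\PP_{\ts}(\bY)}=h^\top\Delta_N-\tfrac12h^\top I_Nh+o_P(1).
\]
\item[(b)] If $B_N\to\infty$, then $\sqrt N(\tilde\theta_N-\ts)=I_N^{-1}\Delta_N+o_P(1)$. If $\sum_n\kappa_n^2\to0$, the deterministic estimator $\check\theta_N$ has the same expansion.
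\item[(c)] The exact maximum likelihood estimator also has this expansion. In particular, $\tilde\theta_N-\hat\theta_N^{\rm ML}=o_P(N^{-1/2})$ when $B_N\to\infty$.
\item[(d)] There is $\delta_0>0$, depending only on the bounds in the assumptions, such that $\tilde\theta_N-\ts=O_P(N^{-1/2})$ whenever $\limsup\delta_N<\delta_0$.
\end{enumerate}
\end{theorem}

By (a) and the convolution theorem \cite[Chapter 8]{vdV}, applied along subsequences on which $I_N$ converges, $I_N^{-1}$ is the smallest asymptotic covariance of a regular estimator. By (b) and Le Cam's third lemma, $\tilde\theta_N$ is regular and attains this bound. Theorem \ref{thm:clt}(c) is therefore the exact first-order loss of the uncorrected CAL. The condition $\sum_n\kappa_n^2\to0$ holds in the model of \cite{CAL}, and on $D$-regular graphs with $D\gg\sqrt N$.

\paragraph{No background infection.} Assumption \ref{as:support} fails if infection is impossible at zero field. This does no harm when the saturated fields stay away from zero and the degrees grow faster than $\log N$.

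\begin{proposition}\label{prop:zero}
Let $r=1$ and $0<b<1/3$. Suppose that Assumptions \ref{as:network}--\ref{as:regular} hold with the conditions on $K_n$ imposed only for $\eta\in[b,1]$. Suppose also that $\teta_{n,t}(\bq(\theta);\vartheta)\ge3b$ for all $n,t,\theta,\vartheta$, that $\max_n\kappa_n=o(1/\log N)$, and that $B_N\le N$. Then $\hat\theta_N\to\ts$ almost surely, and Theorems \ref{thm:clt} and \ref{thm:eff}(a),(b) hold, with $N^{-2}$ added to the bound in Theorem \ref{thm:clt}(a).

The condition on $\teta$ holds for some $b$ in the SIS model of Section \ref{sec:SIS} with $\epsilon=0$, provided that $\sum_ka_{nk}$, the initial infection probabilities and the probabilities of remaining infective are bounded away from zero.
\end{proposition}

\section{Examples}\label{sec:examples}

The three models below have $p=r=1$. Each satisfies Assumptions \ref{as:network}--\ref{as:regular} with $T=T_0=1$.

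\subsection{The bias is of the order of the inverse degree}\label{sec:ex1}

Take any simple $D$-regular graph, with $a_{nk}=1/D$ on its edges, and let $\eta_{n,0}$ be the infective fraction among the neighbors of $n$. Each individual is initially infective with probability $1/2$. Infectives stay infective, and a susceptible escapes infection with probability $e^{-1-\theta\eta_{n,0}}$. The states at time $T=1$ are observed without error. Let $\Theta=[1/2,2]$ and $\ts=1$.

The CAL has $\teta_{n,0}=1/2$. Its maximizer therefore equates $\frac12e^{-1-\theta/2}$ with the observed susceptible fraction, whenever this is possible in $\Theta$. That fraction has mean $\frac12e^{-1}\{(1+e^{-1/D})/2\}^D$, and variance $O(1/N)$ by Lemma \ref{lem:conc}. Hence
\[
\hat\theta_N=\theta_D+O_P(N^{-1/2}),\qquad\theta_D=1-2D\log\cosh\frac1{2D}=1-\frac1{4D}+O(D^{-3}),
\]
and $3/4\le\theta_D<1$. So the estimator is inconsistent at every fixed degree, and the term $\delta_N$ in Theorem \ref{thm:clt}(a) is attained. If $D\to\infty$, then $\sqrt N(\hat\theta_N-\theta_D)$ has a centered normal limit, by Lemma \ref{lem:clt} and the delta method. Centering at $\ts$ is therefore valid if and only if $\sqrt N/D\to0$.

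This example also shows that the curvature of the CAL can understate the variance. Let $m=\frac12e^{-3/2}$ and $f_n=\mathbf 1\{x_1=S\}-m$. Then $\psi$ is a multiple of $f$, $H_N=\|\psi\|^2$, and $(\cA f)_k=-m(\mathbf 1\{x_0=I\}-\frac12)$. Thus
\[
V_NH_N=\frac{\|\cR f\|^2}{\|f\|^2}=1+\frac{5m}{4(1-m)}>1.
\]
Intervals that use $(NH_N)^{-1}$ as the variance undercover in the limit, even on the complete graph.

\subsection{The loss of efficiency is unbounded}\label{sec:ex2}

Let the states be $0$ and $1$, initially uniform, and let $\eta$ be the population fraction in state $1$ at time $0$. Half of the individuals have $w_n=1$ and the others have $w_n=0$. The state $y_n$ at time $1$ is observed, and is Bernoulli with mean
\[
\theta+\tfrac14w_n\tanh\big(4b(\eta-\tfrac12)\big).
\]
Here $b>0$ is known, $\Theta=[1/3,2/3]$ and $\ts=1/2$.

We have $s_n=\psi_n=4(y-\frac12)$ and $\sigma_n=4bw_n(y-\frac12)$. For $f_n=\alpha_{w_n}(y-\frac12)$ this gives $(\cA f)_k=\frac12b\alpha_1(x_0-\frac12)$ and
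\[
\|s-\cR f\|^2=\tfrac18\{(4-\alpha_0)^2+(4-\alpha_1)^2\}+\tfrac1{16}b^2\alpha_1^2.
\]
By symmetry $f^\circ$ has this form, so $\alpha_0=4$ and $\alpha_1=8/(2+b^2)$. Therefore
\[
H_N=4,\qquad V_N=\frac{4+b^2}{16},\qquad I_N=2+\frac4{2+b^2}.
\]
As $b\to\infty$, both $V_NI_N$ and $V_NH_N$ diverge. Under homogeneous mixing, then, the correction can reduce the asymptotic variance by an arbitrarily large factor, and curvature-based intervals can have arbitrarily low asymptotic coverage.

\subsection{The logarithmic horizon cannot be exceeded}\label{sec:ex3}

Split the population into separate communities of size $D\to\infty$, allowing $D=N$. Put $a_{nk}=1/D$ within communities, so that $\delta_N=2/D$. A state is a pair $(\xi,y)\in\{-1,1\}\times\{0,1\}$, initially uniform, and only $y$ is observed. The field is the community fraction with $\xi=1$; let $b_t\in[-1,1]$ be the community mean of $\xi$ at time $t$. Given the past, the two components of each new state are independent, with
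\[
\E[\xi_{n,t}\mid\text{past}]=\tfrac12\tanh(8b_{t-1}),\qquad\E[y_{n,t}\mid\text{past}]=\theta+\tfrac14b_{t-1}^2.
\]
Let $\Theta=[1/4,1/2]$ and $\ts=1/3$. We show that, for any horizons $T\ge2\lceil\log_2D\rceil$,
\begin{equation}\label{eq:fail}
\hat\theta_N\ge\ts+1/128-o_P(1).
\end{equation}

Under a prescribed field the observations are independent of $\xi$. By induction, the CAL field is always $1/2$, so $\hat\theta_N$ is the projection on $\Theta$ of the mean of all the observations. By orthogonality of martingale differences, this mean equals $\ts$, plus a quarter of the average of $b_t^2$ over communities and times $t<T$, plus $o_P(1)$. It therefore suffices to show that $\PP(|b_t|\ge1/4)\to1$ uniformly over $t\ge\lceil\log_2D\rceil$.

Consider the $\lceil\log_2D\rceil$ steps leading to time $t$. Fix $R\ge1$, and let $v_0$ be the power of two in $[R/\sqrt D,2R/\sqrt D)$. For large $D$, the Berry--Esseen theorem shows that each step gives $|b|\ge v_0$ with conditional probability at least some $c_R>0$. So this happens within the first $\lfloor\frac12\log_2D\rfloor$ steps with probability $1-o(1)$. For $0<v\le1/8$ we have $\frac12\tanh(8v)\ge3v$. By Chebyshev's inequality, on the event $|b_{j-1}|\ge v$,
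\[
\PP(|b_j|<2v\mid\text{past})\le1/(Dv^2).
\]
Hence $|b|$ climbs from $v_0$ to $1/4$ in at most $\frac12\log_2D$ steps, except with probability $4/(3R^2)$. It then stays at or above $1/4$ until time $t$, except with probability $64\lceil\log_2D\rceil/D$. Letting $D\to\infty$ and then $R\to\infty$ proves \eqref{eq:fail}. The range of horizons in Theorem \ref{thm:cons} is thus optimal up to a constant factor.

\section{Discussion, limitations and future work}\label{sec:discussion}

Replacing the force of infection by its filtered mean has two separate effects. One is a bias, of the order of the inverse degree, which is negligible on dense networks. The other is that the uncertainty shared between individuals is ignored. This changes the variance at leading order, even under homogeneous mixing. Rimella et al.\ \cite{CAL} report coverages of $0.83$ and $0.80$ for two nominal $95\%$ intervals. Sections \ref{sec:ex1} and \ref{sec:ex2} exhibit a mechanism by which undercoverage can persist as $N\to\infty$, although we have not checked whether it accounts for those figures.

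Theorems \ref{thm:clt}--\ref{thm:eff} concern a fixed horizon. Computing $f^\circ$ by enumerating one-individual paths has a cost exponential in $T$, so long series call for a different implementation. Section \ref{sec:ex3} shows that any theory uniform in time needs a stability or observability hypothesis. At bounded degree we obtain the rate $N^{-1/2}$ only when the degree is large enough, and we do not obtain efficiency. We also do not treat individuals with unbounded total contact weight, or outbreaks started from a bounded number of cases without background infection.

\appendix

\section{Preliminaries}\label{app:prelim}

Constants $c,C>0$ may change from line to line and never depend on $N$ or $n$. In Appendices \ref{app:prelim} and \ref{app:cons} they do not depend on $T$ either.

\subsection{Standard results}

For a function $F$ on a product of finite sets, let $\nabla_kF(\bz)$ be the largest change in $F(\bz)$, in absolute value, caused by altering the $k$th coordinate. Put $c_k(F)=\max_\bz\nabla_kF(\bz)$, and write $\nabla F$ and $c(F)$ for the corresponding vectors. We use three known facts.

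\begin{itemize}
\item[(S1)] If the coordinates are independent, then $\Var F\le\E|\nabla F|^2$ (Efron--Stein), and the $k$th Doob martingale increment of $F$ is bounded by $c_k(F)$. Consequently $\E e^{v(F-\E F)}\le e^{v^2|c(F)|^2/2}$ and $|\Cov(F,F')|\le c(F)^\top c(F')$. See \cite[Chapters 3 and 6]{BLM}.
\item[(S2)] Consider a sequence of mean-zero martingales whose increments are bounded by constants tending to zero. If the total predictable variation converges in probability to a constant $v\ge0$, then the terminal values converge in law to $\mathcal N(0,v)$ \cite[Corollary 3.1 and the remarks following it]{HH}.
\item[(S3)] Let $X$ be a continuous process on a subset of $\R^p$ of diameter at most $C$, with $\E|X(h)-X(h')|^j\le C|h-h'|^j$ for some $j>p$. Then $\E\sup_{|h-h'|\le v}|X(h)-X(h')|\le C'v^\alpha$ for all $v>0$, where $C',\alpha>0$ depend only on $C,j,p$. This follows from \cite[Theorem 2.2.4]{vdVW}.
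\end{itemize}

\subsection{Concentration for the exact model}

Write $z_{n,0}=x_{n,0}$ and $z_{n,t}=(x_{n,t},y_{n,t})$. Let $\cF_t$ be generated by all the paths up to time $t$, with $\cF_{-1}$ trivial. The coordinates in $\nabla F$ are now whole paths. The support of $\PP_\theta$ is the product $\prod_n\cZ_n$.

\begin{lemma}\label{lem:conc}
Under Assumptions \ref{as:network}--\ref{as:cont}, the following hold under every $\PP_\theta$, for all functions $F,F'$ of $\bz$:
\begin{enumerate}
\item[(a)] $\Var F\le e^{CT}\,\E|\nabla F|^2$;
\item[(b)] $\E e^{v(F-\E F)}\le\exp(e^{CT}v^2|c(F)|^2)$ for all $v\in\R$;
\item[(c)] $|\Cov(F,F')|\le e^{CT}c(F)^\top(\Id+A)^{2T}c(F')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $F_t=\E[F\mid\cF_t]$ as a function of the paths truncated at time $t$. We claim that, for $t\ge1$,
\begin{equation}\label{eq:grad}
\nabla F_{t-1}\le C(\Id+A)\,\E[\nabla F_t\mid\cF_{t-1}].
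\end{equation}
Let $\bz$ and $\bz'$ be histories up to time $t-1$ that differ only at individual $k$. Let $\nu_n$ and $\nu_n'$ be the corresponding laws of $z_{n,t}$. For $n\ne k$ the two fields differ by at most $Ca_{nk}$. By Assumptions \ref{as:support} and \ref{as:cont}, therefore, $|\nu_n'-\nu_n|\le Ca_{nk}\nu_n$ pointwise. If we replace any of the factors $\nu_n$, $n\ne k$, of $\nu=\bigotimes_n\nu_n$ by $\nu_n'$, the resulting law has density at most $\prod_n(1+Ca_{nk})\le e^C$ with respect to $\nu$.

We pass from $F_{t-1}(\bz')$ to $F_{t-1}(\bz)$ in stages. First replace the history of $k$ by its history in $\bz$, and $\nu_k'$ by $\nu_k$. This alters one coordinate of $F_t$. By the density bound, the expectation changes by at most $e^C\nu[\nabla_kF_t(\bz,\cdot)]$. Then replace $\nu_n'$ by $\nu_n$ for each $n\ne k$ in turn. The signed measure $\nu_n'-\nu_n$ has mass zero, so we may subtract from $F_t$ its value at a fixed admissible $z_{n,t}$. This replacement therefore costs at most $Ca_{nk}e^C\nu[\nabla_nF_t(\bz,\cdot)]$. Summing proves \eqref{eq:grad}.

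Iterating gives $\nabla F_t\le e^{CT}(\Id+A)^T\E[\nabla F\mid\cF_t]$. Given $\cF_{t-1}$, the variables $z_{n,t}$ are independent. Apply (S1) conditionally to each increment $F_t-F_{t-1}$, $0\le t\le T$, and combine the increments. For (a) and (b) we also use $|A|\le1$, and for (a) Jensen's inequality.
\end{proof}

\section{Consistency of the maximum CAL estimator}\label{app:cons}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
By Assumptions \ref{as:support} and \ref{as:cont}, changing $(e,\theta)$ to $(e',\theta')$ changes the log-probability of a path truncated at time $t$ by at most
\begin{equation}\label{eq:lip}
C\sum_{j<t}|e_j-e_j'|+CT\omega(|\theta-\theta'|).
\end{equation}
The same bound holds for the logarithm of any sum of such probabilities. Hence it holds for $\log m_n$, with $t=T$. After doubling $C$, it holds for the entries of $\pi_{n,t}$, which are ratios of such sums and are at most $1$. Also $|\log m_n|\le CT$.

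\emph{The mean.} Write $\bq=\bq(\ts)$. Construct paths $\bar z_n$ together with $\bz$ as follows. They have the same initial states. At each step, independently over $n$ given the past, use a maximal coupling of the true transition and the saturated transition. Then the $\bar z_n$ are independent with laws $\bq_n$. Let $\alpha_t=N^{-1}\sum_n\PP(z_{n,0:t}\ne\bar z_{n,0:t})$. For vector-valued functions $g_k$ of the path up to time $t$, with $|g_k|\le1$,
\begin{equation}\label{eq:couple}
\frac1N\sum_n\E\Big|\sum_kd_{nk}(\theta)\{g_k(z_k)-\bq_k[g_k]\}\Big|\le C\big(\alpha_t+\sqrt{\delta_N}\big).
\end{equation}
Indeed, replacing each $z_k$ by $\bar z_k$ costs $C\alpha_t$, since the columns of $A$ sum to at most $1$. The resulting sum of independent terms has second moment at most $C\kappa_n$.

Taking $g_k=x_t$ and $\theta=\ts$ gives $\alpha_{t+1}\le C(\alpha_t+\sqrt{\delta_N})$. As $\alpha_0=0$, we get $\alpha_T\le e^{CT}\sqrt{\delta_N}$. Now fix $\theta$ and put $\beta_t=N^{-1}\sum_n\E|\teta_{n,t}(\bz;\theta)-\teta_{n,t}(\bq;\theta)|$. By \eqref{eq:lip}, and by \eqref{eq:couple} with $g_k=\pi_{k,t}(\cdot;\teta_k(\bq;\theta),\theta)$,
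\[
\beta_t\le C\Big(\sum_{j<t}\beta_j+\alpha_T+\sqrt{\delta_N}\Big).
\]
So $\beta_t\le e^{CT}\sqrt{\delta_N}$, and
\[
N^{-1}|\E\ell(\theta)-\ell(\bq;\theta)|\le C\sum_{t<T}\beta_t+CT\alpha_T\le e^{CT}\sqrt{\delta_N}.
\]

\emph{The fluctuations.} Alter one path, and let $b_t$ be the sum over $n$ of the norms of the changes in $\teta_{n,t}$. Then $b_t\le C(1+\sum_{j<t}b_j)$, and so $c_k(\ell(\theta))\le e^{CT}$. The same recursion, applied to a change of parameter, gives
\begin{equation}\label{eq:equi}
N^{-1}|\ell(u;\theta)-\ell(u;\theta')|\le e^{CT}\omega(|\theta-\theta'|)\qquad(u\in\cU).
\end{equation}
Take a $1/N$-net of $\Theta$ with at most $CN^p$ points. By Lemma \ref{lem:conc}(b), with probability at least $1-N^{-2}$ we have $|\ell-\E\ell|\le e^{CT}\sqrt{N\log N}$ on the net. Together with \eqref{eq:equi} and the bound on the mean, this proves the inequality in the theorem.

\emph{The maximizer.} By the Borel--Cantelli lemma, almost surely $\cC_{N,T_N}(\hat\theta_N)\ge-\sqrt{\rho_N}$ for all large $N$. The fields at a given time do not depend on the horizon, and marginalization decreases relative entropy. So \eqref{eq:contrast} gives $\cC_{N,T_0}\ge\cC_{N,T_N}$, and Assumption \ref{as:ident} completes the proof.
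\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:source}]
Rescale so that the entries of $d$ are at most $1$, and take $a_{nk}=1/N$. Assumptions \ref{as:network}--\ref{as:cont} follow from the hypotheses and uniform continuity on compact sets.

Define $\eta^\infty(w;\theta)$ and $\bar\eta(w;\theta)$ by the recursions for $\eta_n^\infty(\theta)$ and $\teta_n(\bq(\ts);\theta)$, with averages over $k$ replaced by integrals against $\Gamma$. For bounded measurable $g$, Hoeffding's inequality conditional on $w_n$, a union bound and the Borel--Cantelli lemma give
\[
\max_{n\le N}\Big|\frac1N\sum_kg(w_n,w_k)-\int g(w_n,w)\,\Gamma(dw)\Big|\to0\quad\text{almost surely}.
\]
By \eqref{eq:lip} and induction on $t$, for each $\theta$ the finite-$N$ fields therefore approach their limiting versions at $w_n$, uniformly in $n$. The strong law then gives $\cC_{N,T}(\theta)\to\cC_T(\theta)$, where $\cC_T$ is \eqref{eq:contrast} with the limiting fields and an integral against $\Gamma$. By \eqref{eq:equi} and its limiting analogue, $\cC_T$ is continuous and the convergence is almost surely uniform on $\Theta$.

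Suppose that $\cC_T(\theta)=0$. Then, for almost every $w$, the observation law with parameter $\theta$ and field $\bar\eta(w;\theta)$ equals the saturated observation law at $\ts$. By the tower property, $\bar\eta(\cdot;\theta)$ then solves the recursion for $\eta^\infty(\cdot;\theta)$, so $\theta\in\Theta^\star$. By compactness, Assumption \ref{as:ident} holds with $T_0=T$. Now apply Theorem \ref{thm:cons} conditionally on the covariates.
\end{proof}

\section{Linearization about the saturated process}\label{app:lin}

From here on Assumptions \ref{as:network}, \ref{as:support} and \ref{as:smooth} hold, and constants may depend on $T$. In this appendix, expectations and saturated quantities are taken at the same $\theta$, and all bounds are uniform in $\theta$. We have $\kappa_n\le2$ and, for every $i\ge1$,
\begin{equation}\label{eq:diag}
(A^i)_{nn}\le\kappa_n.
\end{equation}
For $i\ge2$ this holds because $(A^i)_{nn}=a_{n\cdot}^\top A^{i-2}a_{n\cdot}$ and $|A|\le1$. The symbol $\varepsilon$ denotes a vector of the form $C(\Id+A)^j\kappa$, where $C$ and $j$ may increase from line to line but do not depend on $N$. Its $\ell^1$, $\ell^2$ and $\ell^\infty$ norms are at most a constant times those of $\kappa$.

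\subsection{Fields and statistics}

Consider families of functions $\phi_n(\zeta,v)$, where $\zeta\in\cZ_n$ and $v$ ranges over a bounded convex set of fixed dimension. Such a family has \emph{order $j$} if the functions and their $v$-derivatives up to order $j$ are continuous and uniformly bounded.

\begin{definition}
A \emph{field of order $j$} is a family $W_n=(W_n^1,\dots,W_n^J)$ of functions on $\cU$, with $J$ fixed, of the form
\[
W_n^i(u)=\sum_kD_{nk}^i\,u_k\big[g_k^i(\cdot,W_k^1(u),\dots,W_k^{i-1}(u))\big],
\]
where the $D_{nk}^i$ are matrices with $|D_{nk}^i|\le Ca_{nk}$ and each $g^i$ has order $j$. A \emph{statistic of order $j$} is a function
\[
F(u)=\sum_nu_n[\phi_n(\cdot,W_n(u))],
\]
where $\phi$ and $W$ have order $j$. The convex domains must contain all the values taken by the arguments for $u\in\cU$.
\end{definition}

Fields can be concatenated. The true field $\eta_n(u)=\sum_kD_{nk}u_k[x]$ is a field, and $\eta_n(\bq)=\eta_n^\infty$. The CAL field in \eqref{eq:CAL} is a field with $J=T$. Differentiating \eqref{eq:CAL} in the parameter gives recursions of the same form, with the derivatives of $d_{nk}$ placed side by side in $D_{nk}^i$. All denominators are bounded below, by Assumption \ref{as:support}. Hence $\partial_\vartheta^i\ell(\cdot;\vartheta)$ is a statistic of order $4-i$ for $0\le i\le3$, uniformly in $\vartheta$.

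Suppose that $u$ and $u'$ differ only in coordinate $k$. Induction on the blocks shows that, for fields and statistics of order $1$,
\begin{equation}\label{eq:sens}
|W_n(u)-W_n(u')|\le C\big[A(\Id+A)^{J-1}\big]_{nk},\qquad|F(u)-F(u')|\le C.
\end{equation}
In particular, $\Var F(\bz)\le CN$ by Lemma \ref{lem:conc}.

\begin{lemma}[Means]\label{lem:mean}
If $W$ and $\phi$ have order $2$, and $\bar W_n=W_n(\bq)$, then
\[
\big|\E\phi_n(z_n,W_n(\bz))-\bq_n[\phi_n(\cdot,\bar W_n)]\big|+\E|W_n(\bz)-\bar W_n|^2\le\varepsilon_n.
\]
In particular, $|\E F(\bz)-F(\bq)|\le CN\delta_N$ for a statistic of order $2$, and the law of $z_n$ is within $\varepsilon_n$ of $\bq_n$ in total variation.
\end{lemma}

\begin{proof}
Lemma \ref{lem:conc}(c), \eqref{eq:sens} and \eqref{eq:diag} give $\E|W_n-\E W_n|^2\le C\kappa_n$, and $|\Cov(g(z_n),W_n)|\le C\kappa_n$ for uniformly bounded $g$. Put $b_n=|\E W_n-\bar W_n|$, which is bounded. Expanding $\phi_n$ to second order about $\bar W_n$, we obtain
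\begin{equation}\label{eq:taylor}
|\E\phi_n(z_n,W_n)-\E\phi_n(z_n,\bar W_n)|+\E|W_n-\bar W_n|^2\le C(\kappa_n+b_n).
\end{equation}

Let $\tau_{t,n}$ be the total variation distance between the law of $z_{n,0:t}$ and the corresponding marginal of $\bq_n$. Then $\tau_0=0$ and $|\E\eta_{n,t}-\eta_{n,t}^\infty|\le C(A\tau_t)_n$. The probability that $z_{n,0:t+1}=\zeta_{0:t+1}$ is the expectation of $\mathbf 1\{z_{n,0:t}=\zeta_{0:t}\}$ times a smooth function of $\eta_{n,t}$. Applying \eqref{eq:taylor} to the field $\eta_{\cdot,t}$ gives $\tau_{t+1}\le C\{\kappa+(\Id+A)\tau_t\}$. Hence $\tau_T\le\varepsilon$.

Finally, let $b^i$ be the vector of the mean errors $|\E W_n^i-\bar W_n^i|$. Apply \eqref{eq:taylor} to $g^i$ and the field formed by the earlier blocks. This gives $b^i\le CA(\kappa+\tau_T+\sum_{j<i}b^j)$. By induction $b\le\varepsilon$, and \eqref{eq:taylor} completes the proof.
\end{proof}

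\subsection{Influence functions}

For an array $f$, define
\[
\GG(f)=\GG_\theta(f)=N^{-1/2}\sum_n\{f_n(z_n)-\E_\theta f_n(z_n)\}.
\]
Since $\bq_n\ge c$ on $\cZ_n$, the quantity $\|f\|^2$ is comparable to $N^{-1}\sum_n\max_\zeta f_n(\zeta)^2$, uniformly in $\theta$. Lemma \ref{lem:conc} therefore gives
\begin{equation}\label{eq:G}
\E\,\GG(f)^2\le C\|f\|^2,\qquad\E e^{v\GG(f)}\le e^{Cv^2\|f\|^2}.
\end{equation}
By \eqref{eq:A} and Assumption \ref{as:network}, the operators $\cA,\cA^*,\cR,\cR^*$ are uniformly bounded for both $\|\cdot\|$ and $\|\cdot\|_\infty$. They map centered arrays to centered arrays.

\begin{lemma}[Linearization]\label{lem:lin}
If $F$ is a statistic of order $3$, then $\|\dot F\|_\infty\le C$ and
\[
\E\big|N^{-1/2}(F(\bz)-\E F(\bz))-\GG(\dot F)\big|^2\le C\delta_N.
\]
\end{lemma}

\begin{proof}
We first show that the gradient of $F$ is itself a function of a field. Put
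\[
\chi_n(\zeta,W_n,\Lambda_n)=\phi_n(\zeta,W_n)+\sum_{i=1}^J(\Lambda_n^i)^\top g_n^i(\zeta,W_n^1,\dots,W_n^{i-1}),
\]
and define, for $i=J,\dots,1$,
\[
\Lambda_k^i(u)=\sum_n(D_{nk}^i)^\top u_n\big[\partial_{W^i}\chi_n(\cdot,W_n(u),\Lambda_n(u))\big].
\]
The right side involves $\Lambda^j$ only for $j>i$. Since $A$ is symmetric, $W'=(W,\Lambda^J,\dots,\Lambda^1)$ is a field of order $2$. Differentiate the recursion for $W$ along $\cU$ and use the definition of $\Lambda$:
\[
\sum_nu_n[\partial_W\chi_n]^\top dW_n=\sum_{k,i}(\Lambda_k^i)^\top\big\{du_k[g_k^i]+u_k[\partial_Wg_k^i]\,dW_k\big\}.
\]
The terms containing $\partial_Wg$ appear on both sides and cancel. What remains on the left is $\sum_nu_n[\partial_W\phi_n]^\top dW_n$. Hence
\[
dF=\sum_kdu_k\big[\chi_k(\cdot,W_k'(u))\big].
\]
So $\dot F_k$ is $\chi_k(\cdot,W_k'(\bq))$ minus its mean, and it is bounded.

Now move $u_k$ along the segment from the point mass at $z_k$ to any other point mass. By \eqref{eq:sens} and \eqref{eq:diag}, $W_k'$ stays within $C\kappa_k$ of $W_k'(\bz)$. Integrating $dF$ along the segment gives
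\[
\nabla_k\Big(F(\bz)-\sum_n\dot F_n(z_n)\Big)\le C\big(|W_k'(\bz)-W_k'(\bq)|+\kappa_k\big).
\]
By Lemma \ref{lem:mean}, the expected squares of these bounds sum to at most $CN\delta_N$. Apply Lemma \ref{lem:conc}(a).
\end{proof}

Call a statistic $F(u)=\sum_nu_n[\phi_n(\cdot,\eta_n(u),W_n(u))]$ \emph{balanced} if
\[
\sum_\zeta q_n(\zeta;e,\theta)\,\phi_n(\zeta,e,v)=0\qquad\text{for all }n,e,v.
\]
Write $\bar\phi_n=\phi_n(\cdot,\eta_n^\infty,W_n(\bq))$.

\begin{lemma}\label{lem:bal}
A balanced statistic has influence function $(\Id-\cA)\bar\phi$.
\end{lemma}

\begin{proof}
The defining identity and its derivatives give $\bq_n[\bar\phi_n]=0$, $\bq_n[\partial_v\phi_n]=0$ and $\bq_n[\partial_e\phi_n]=-\bq_n[\bar\phi_n\sigma_n]$. So, at $\bq$,
\[
dF=\sum_kdu_k[\bar\phi_k]-\sum_{n,k}\bq_n[\bar\phi_n\sigma_n]^\top D_{nk}\,du_k[x].
\]
Compare this with \eqref{eq:A}.
\end{proof}

\begin{lemma}[Central limit theorem]\label{lem:clt}
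Let $f$ be centered, with $\|f\|_\infty\le1$. Then $|\E\,\GG(f)^2-\|\cR f\|^2|\le C\sqrt{\delta_N}$. If $\delta_N\to0$, then for every sequence of such arrays and every $v\in\R$,
\[
\E e^{iv\GG(f)}-e^{-v^2\|\cR f\|^2/2}\to0.
\]
\end{lemma}

\begin{proof}
Let $h=\cR f$, and let $h_{n,t}$ be the conditional mean of $h_n$ under $\bq_n$ given the path up to time $t$. Set
\[
F=\sum_{t=0}^T\sum_n\big\{h_{n,t}(z_{n,0:t})-\E[h_{n,t}(z_{n,0:t})\mid\cF_{t-1}]\big\}.
\]
Each conditional expectation is a function of $z_{n,0:t-1}$ and, smoothly, of $\eta_{n,t-1}$. Thus $F$ is a balanced statistic of order $3$. At the saturated field the sum over $t$ telescopes, so $\bar\phi=h$. Lemma \ref{lem:bal} gives $\dot F=f$, and Lemma \ref{lem:lin} gives $\E|N^{-1/2}F-\GG(f)|^2\le C\delta_N$.

Ordered first by $t$ and then by $n$, the summands of $F$ are bounded martingale differences. Their predictable variation is $Q=\sum_{t,n}\Var(h_{n,t}(z_{n,0:t})\mid\cF_{t-1})$. This is a statistic of order $2$, and $Q(\bq)=N\|h\|^2$. By Lemma \ref{lem:mean} and \eqref{eq:sens}, $Q/N$ has mean $\|h\|^2+O(\delta_N)$ and variance $O(1/N)$. The first claim follows because $\E F^2=\E Q$. The second follows from (S2), applied along subsequences on which $\|h\|$ converges.
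\end{proof}

\subsection{The least-squares problem}\label{app:ls}

Let $\cP$ be the orthogonal projection on $\cH_Y$, so that $(\cP f)_n=\bq_n[f_n\mid y]-\bq_n[f_n]$. Put $\cQ=\cP\cR^*\cR\cP$. Since $\cR$ and its inverse $\Id-\cA$ are bounded, the spectrum of $\cQ$ on $\cH_Y$ lies in a fixed interval $[c,C]$. The normal equations of \eqref{eq:fo} are
\begin{equation}\label{eq:normal}
\cP\cR^*(s-\cR f^\circ)=0.
\end{equation}
For a small constant $\tau>0$, their solution is
\begin{equation}\label{eq:series}
f^\circ=(\cQ+\Id-\cP)^{-1}\cP\cR^*s=\tau\sum_{i\ge0}(\cP-\tau\cQ)^i\,\cP\cR^*s.
\end{equation}
Thus $\|f^\circ\|\le C$. We do not claim a uniform bound on $\|f^\circ\|_\infty$. Instead we use the sums $f^{(j)}\in\cH_Y^p$ of the first $j\ge1$ terms. For some constant $\varrho<1$ they satisfy
\begin{equation}\label{eq:trunc}
\|f^{(j)}\|_\infty\le C^j,\qquad\|f^\circ-f^{(j)}\|\le C\varrho^j.
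\end{equation}

We also record the dependence on $\theta$. The finite recursions defining $\bq_n$, $\sigma_n$, $s_n$ and $\psi_n$ show that these are Lipschitz in $\theta$, uniformly in $n$ and $N$. For $\psi_n$, use the formula for $\dot F$ in the proof of Lemma \ref{lem:lin}. So $\cA,\cA^*,\cR,\cR^*,\cP$ are Lipschitz in operator norm, for any one of the equivalent norms $\|\cdot\|$. The inverse in \eqref{eq:series} is uniformly bounded. Hence $f^\circ(\theta)$ is Lipschitz for $\|\cdot\|$, and $H_N(\theta)$, $I_N(\theta)$ and $\Gram(\cR\psi)$ are Lipschitz, all uniformly in $N$.

\section{Rate and limit law of the maximum CAL estimator}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
\emph{(c)} Differentiating the definition of the saturated process gives $\partial_\theta\log\bq=s+\cA^*\partial_\theta\log\bq$, that is, $\partial_\theta\log\bq=\cR^*s$. By \eqref{eq:contrast}, $\partial_\vartheta\ell(\bq(\theta);\vartheta)$ vanishes at $\vartheta=\theta$ for every interior $\theta$. Differentiating this identity in $\theta$, and then using \eqref{eq:normal}, yields
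\begin{equation}\label{eq:H}
H_N=\langle\psi,(\cR^*s)^\top\rangle=\langle\cR\psi,s^\top\rangle=\langle\cR\psi,(\cR f^\circ)^\top\rangle.
\end{equation}
For a unit vector $h$, it follows that $\lambda\le\|h^\top\cR\psi\|\,\|h^\top\cR f^\circ\|$. Both factors are bounded above, so both are bounded below. This gives the eigenvalue bounds. Expanding the Gram matrix in (c) and using \eqref{eq:H} gives $V_N-2I_N^{-1}+I_N^{-1}$, as required.

\emph{(a)} We may assume that $\delta_N$ is below a small constant, since otherwise $C\delta_N$ exceeds the diameter of $\Theta$ for large $C$. Put
\[
\bar L(\theta)=N^{-1}\ell(\bq(\ts);\theta),\qquad L^\circ(\theta)=N^{-1}\E\ell(\theta),\qquad\hat L(\theta)=N^{-1}\ell(\theta).
\]
All three functions have uniformly bounded derivatives up to order $3$. Lemma \ref{lem:mean} gives $\|L^\circ-\bar L\|_{C^2}\le C\delta_N$. For each fixed $v>0$, Lemma \ref{lem:conc}(b), \eqref{eq:sens} and a finite net give $\PP(\|\hat L-L^\circ\|_{C^2}>v)\le C_ve^{-c_vN}$.

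By Assumptions \ref{as:ident} and \ref{as:regular}, there is a fixed open ball $\mathbb B\subset\Theta$ about $\ts$ such that, for large $N$, we have $-\partial^2\bar L\succeq\frac34\lambda\,\Id$ on $\mathbb B$ and $\bar L\le\bar L(\ts)-c$ outside it. So $L^\circ$ is $\lambda/2$-strongly concave on $\mathbb B$, and its unique maximizer $\theta_N^\circ$ lies in $\mathbb B$. Except with probability $Ce^{-cN}$, the same is true of $\hat L$ and $\hat\theta_N$. Since $\partial\bar L(\ts)=0$, strong concavity gives
\[
|\theta_N^\circ-\ts|\le\frac2\lambda|\partial L^\circ(\ts)|\le C\delta_N,\qquad|\hat\theta_N-\theta_N^\circ|\le\frac2\lambda|\partial\hat L(\theta_N^\circ)|.
\]
The vector $\sqrt N\,\partial\hat L(\theta_N^\circ)$ has mean zero, and it is sub-Gaussian uniformly in $N$ by Lemma \ref{lem:conc}(b). The probability in (a) is thus at most $Ce^{-cv^2}+Ce^{-cN}$. The second term can be absorbed in the first, because the probability is zero for $v>\sqrt N\operatorname{diam}\Theta$.

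\emph{(b)} Taylor's formula and the bounds above give
\[
\sqrt N(\hat\theta_N-\theta_N^\circ)=(H_N+o_P(1))^{-1}N^{-1/2}\partial\ell(\theta_N^\circ)
\]
with probability tending to one. By \eqref{eq:sens} for the Hessian, $\partial\ell(\theta_N^\circ)-\partial\ell(\ts)$ changes by at most $C\delta_N$ when one path is altered. Its variance is therefore $O(N\delta_N^2)$. As $\E\,\partial\ell(\theta_N^\circ)=0$, Lemma \ref{lem:lin} applied to $\partial\ell(\ts)$ gives $N^{-1/2}\partial\ell(\theta_N^\circ)=\GG(\psi)+o_P(1)$. Now use Lemma \ref{lem:clt} and the Cram\'er--Wold device, along subsequences on which the matrices converge. The Lipschitz bounds of Section \ref{app:ls} give $V_N(\hat\theta_N)-V_N\to0$ in probability.
\end{proof}

\section{The exact score}

The main step is the linearization of \eqref{eq:U}. We fix $\theta$ and omit it from the notation.

\begin{lemma}\label{lem:U}
If $\bq_k[g_k\mid y]=0$ for all $k$, then
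\[
\E\big|N^{-1/2}U(g)-\GG\big((\Id-\cA)(\Id-\cA^*)g\big)\big|^2\le C\delta_N\|g\|_\infty^2.
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $\|g\|_\infty\le1$. For $b\in\R^{\cZ_k}$ let
\[
\Phi_k(y,b)=\frac{\sum_{\zeta:\,y(\zeta)=y}g_k(\zeta)e^{b(\zeta)}}{\sum_{\zeta:\,y(\zeta)=y}e^{b(\zeta)}}.
\]
Its derivatives in $b$ of each order are bounded, and it is unchanged if a constant is added to $b$.

\emph{Step 1: the conditional law of one path.} Replacing $z_k$ by $\zeta$ adds $v_n=D_{nk}(x(\zeta)-x(z_k))$ to $\eta_n$, and $|v_n|\le Ca_{nk}$. Define
\[
\Lambda_k(u)=\sum_nD_{nk}^\top\,u_n[\partial_el_n(\cdot;\eta_n(u))],
\]
so that $(\eta,\Lambda)$ is a field of order $3$. By \eqref{eq:joint}, the log-probability of the modified configuration is $b_k(\zeta)+w_k(\zeta)$ plus a term that does not depend on $\zeta$, where
\begin{align*}
b_k(\zeta)&=l_k(\zeta;\eta_k)+\Lambda_k^\top x(\zeta),\\
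w_k(\zeta)&=l_k(\zeta;\eta_k+v_k)-l_k(\zeta;\eta_k)-\partial_el_k(z_k;\eta_k)^\top v_k\\
&\quad+\sum_{n\ne k}\big\{l_n(z_n;\eta_n+v_n)-l_n(z_n;\eta_n)-\partial_el_n(z_n;\eta_n)^\top v_n\big\}.
\end{align*}
Here all fields are evaluated at $\bz$. It follows that
\[
U(g)=F(\bz)-\sum_kR_k,\qquad R_k=\Phi_k(y_k,b_k+w_k)-\Phi_k(y_k,b_k),
\]
where $F(u)=\sum_ku_k[g_k-\Phi_k(y(\cdot),b_k(u))]$ is a statistic of order $3$.

\emph{Step 2: the remainder.} Taylor's formula gives $|w_k|\le C\kappa_k$, so $c_k(R_k)\le C\kappa_k$. Now alter $z_j$ for some $j\ne k$. The vectors $v_n$ do not change, and each $\eta_n$ moves by at most $Ca_{nj}$. The first line of $w_k$ moves by at most $Ca_{kk}a_{kj}$. The $n$th term of the second line moves by at most $Ca_{nk}^2a_{nj}$ if $n\ne j$, and by at most $Ca_{jk}^2$ if $n=j$. Also, $b_k$ moves by at most $C(A+A^2)_{kj}$. Writing $R_k=\int_0^1\partial_b\Phi_k(y_k,b_k+\tau w_k)^\top w_k\,d\tau$, we obtain
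\[
c_j(R_k)\le C\Big\{a_{jk}^2+\sum_na_{nk}^2a_{nj}+\kappa_k(A+A^2)_{kj}\Big\}.
\]
Summing over $k$ gives $c(\sum_kR_k)\le C(\Id+A+A^2)\kappa$. By Lemma \ref{lem:conc}, $\Var\sum_kR_k\le C|\kappa|^2\le CN\delta_N$.

\emph{Step 3: the influence function of $F$.} Let $F_1$ be $F$ with every $\Lambda_k$ replaced by zero. The quantity $\Phi_k(y,l_k(\cdot;e))$ is the conditional mean of $g_k$ given $y$ under $q_k(\cdot;e)$. So $F_1$ is balanced with $\bar\phi=g$, and $\dot F_1=(\Id-\cA)g$.

The $k$th term of $F-F_1$ vanishes whenever $\Lambda_k=0$. Moreover $\Lambda_k(\bq)=0$, since $\bq_n[\sigma_n]=0$. So only the variation of $\Lambda$ contributes to the differential of $F-F_1$ at $\bq$. The derivative of $\Phi_k$ with respect to $\Lambda_k$ is there the conditional covariance of $g_k$ and $x$ given $y$, which equals $\bq_k[g_kx\mid y]$. Thus $F-F_1$ has the same influence function as $-F_2$, where
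\[
F_2(u)=\sum_k\bq_k[g_kx]^\top\Lambda_k(u)=\sum_nu_n\Big[\partial_el_n(\cdot;\eta_n(u))^\top\sum_kD_{nk}\,\bq_k[g_kx]\Big].
\]
This statistic is balanced, and by \eqref{eq:A} it has $\bar\phi=\cA^*g$. Hence $\dot F=(\Id-\cA)(g-\cA^*g)$. Since $\E U(g)=0$, Step 2 and Lemma \ref{lem:lin} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:score}]
We work one coordinate of $\theta$ at a time. The complete-data score is
\[
S^{\rm c}=\partial_\theta\log\PP_\theta(\bz)=\sum_n\Big\{\partial_\theta l_n(z_n;e,\theta)\big|_{e=\eta_n}+\partial_el_n(z_n;\eta_n,\theta)^\top\sum_k(\partial_\theta D_{nk})x(z_k)\Big\}.
\]
It has mean zero, and it is a balanced statistic of order $3$ with $\bar\phi=s$. By Lemmas \ref{lem:lin} and \ref{lem:bal},
\[
N^{-1/2}S^{\rm c}=\GG((\Id-\cA)s)+O_{L^2}(\sqrt{\delta_N}).
\]

Put $g^\circ=\cR^*(s-\cR f^\circ)$. Then $\cP g^\circ=0$ by \eqref{eq:normal}, and
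\[
(\Id-\cA)s=f^\circ+(\Id-\cA)(\Id-\cA^*)g^\circ.
\]
Let $g^{(j)}=(\Id-\cP)\cR^*(s-\cR f^{(j)})$. This array is centered and is annihilated by $\cP$, so $\bq_k[g_k^{(j)}\mid y]=0$. By \eqref{eq:trunc}, $\|g^{(j)}\|_\infty\le C^j$ and $\|g^{(j)}-g^\circ\|\le C\varrho^j$. Lemma \ref{lem:U} and \eqref{eq:G} now give
\[
N^{-1/2}S^{\rm c}=\GG(f^\circ)+N^{-1/2}U(g^{(j)})+O_{L^2}\big(\varrho^j+C^j\sqrt{\delta_N}\big).
\]

Take conditional expectations given $\bY$. The left side becomes $N^{-1/2}\partial_\theta\log\PP_\theta(\bY)$. The term $\GG(f^\circ)=\Delta_N(\theta)$ is a function of $\bY$. The term $U(g^{(j)})$ disappears, because each conditioning in \eqref{eq:U} includes $\bY$. The $L^2$ norm of the error does not increase.

Similarly, Lemma \ref{lem:clt} applied to linear combinations of the coordinates of $f^{(j)}$, together with \eqref{eq:G} and \eqref{eq:trunc}, gives
\[
|\Cov\GG(f^\circ)-I_N(\theta)|\le C\varrho^j+C^{2j}\sqrt{\delta_N}.
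\]
Choosing $j$ to be a small multiple of $\log(1/\delta_N)$, rounded up, bounds both errors by a constant times a positive power of $\delta_N$. If $\delta_N\ge1$ take $j=1$, and if $\delta_N=0$ let $j\to\infty$.
\end{proof}

\section{Efficiency}

Write $S_\theta=\partial_\theta\log\PP_\theta(\bY)$ and $\mu(\theta',\theta)=\E_\theta\Psi_{\theta'}(\bY)$. By Jensen's inequality and Lemma \ref{lem:conc}(b) for $S^{\rm c}$, each moment of $N^{-1/2}S_\theta$ under $\PP_\theta$ is bounded uniformly in $N$ and $\theta$. Theorem \ref{thm:score}, \eqref{eq:G} and the Lipschitz property of $f^\circ$ give
\begin{equation}\label{eq:mu}
\partial_\theta\mu(\theta',\theta)=\E_\theta\big[\GG_\theta(f^\circ(\theta'))\,N^{-1/2}S_\theta^\top\big]=I_N(\theta)+O\big(\delta_N^{\gamma/2}+|\theta-\theta'|\big).
\end{equation}

\subsection{Local asymptotic normality}

\begin{proof}[Proof of Theorem \ref{thm:eff}(a)]
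Apply Lemma \ref{lem:clt} to $f^{(j)}$ with $j$ fixed, and then let $j\to\infty$ using \eqref{eq:G} and \eqref{eq:trunc}. This gives $I_N^{-1/2}\Delta_N\Rightarrow\mathcal N(0,\Id)$.

The law $\PP_\theta(\bz)$ is a product of $N(T+1)$ conditional laws. Each is Lipschitz in $\theta$ and bounded below on its support. Summing out the variables in reverse order gives
\begin{equation}\label{eq:chi}
\sum_\bz\frac{\PP_{\ts}(\bz)^2}{\PP_\theta(\bz)}\le(1+C|\theta-\ts|^2)^{N(T+1)}\le e^{CN|\theta-\ts|^2}.
\end{equation}
Let $\theta=\ts+vh/\sqrt N$, with $0\le v\le1$. By \eqref{eq:chi} and the Cauchy--Schwarz inequality, the error in Theorem \ref{thm:score} at $\theta$ tends to zero in $L^1(\PP_{\ts})$, uniformly in $v$. Up to errors of this kind,
\begin{align*}
N^{-1/2}S_\theta=\Delta_N(\theta)&=\GG_{\ts}(f^\circ(\theta))-\sqrt N\{\mu(\theta,\theta)-\mu(\theta,\ts)\}\\
&=\Delta_N-vI_Nh.
\end{align*}
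The last step uses \eqref{eq:G}, the Lipschitz bounds of Section \ref{app:ls} and \eqref{eq:mu}. The log-likelihood ratio is $\int_0^1N^{-1/2}h^\top S_\theta\,dv$, which gives the expansion.
\end{proof}

\subsection{The corrected estimator}

\begin{proof}[Proof of Theorem \ref{thm:eff}(b) and (d)]
By \eqref{eq:mu} and Theorem \ref{thm:clt}(c), we can choose a closed ball $\mathbb B\subset\Theta$ about $\ts$, of radius $b$, and then $\delta_0>0$, with the following property. For large $N$ with $\delta_N<\delta_0$, and all $\theta,\theta'\in\mathbb B$, we have $|I_N(\theta')^{-1}|\le C$ and
\begin{equation}\label{eq:contr}
\big|\Id-I_N(\theta')^{-1}\partial_\theta\mu(\theta',\theta)\big|\le C\big(\delta_N^{\gamma/2}+|\theta-\theta'|\big)\le\tfrac12.
\end{equation}
After reducing $\delta_0$, Theorem \ref{thm:clt}(a) gives $\PP(\hat\theta_N\in\mathbb B)\to1$.

Define
\[
Z=\Psi_{\hat\theta_N}(\bY)-\mu(\hat\theta_N,\ts),\qquad\xi_i=\hat\mu_i-\mu(\hat\theta_N,\vartheta_i).
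\]
Then $\sqrt NZ$ is the process $\theta'\mapsto\GG_{\ts}(f^\circ(\theta'))$ evaluated at $\hat\theta_N$. By \eqref{eq:G} and the Lipschitz property of $f^\circ$, this process satisfies (S3). So $\sqrt NZ=O_P(1)$, and $\sqrt NZ=\Delta_N+o_P(1)$ if $\delta_N\to0$. Conditioning on the data and the earlier simulations, \eqref{eq:G} gives $\E|\xi_i|^2\le C/(NB_N)$. There are $O(\log N)$ iterations, so $\max_i|\xi_i|\to0$ in probability.

Suppose that $\hat\theta_N$ and $\vartheta_i$ lie in $\mathbb B$. Before projection, the update satisfies
\begin{equation}\label{eq:iter}
\vartheta_{i+1}-\ts=J_i(\vartheta_i-\ts)+I_N(\hat\theta_N)^{-1}(Z-\xi_i),
\end{equation}
where $J_i$ is the average of the matrix in \eqref{eq:contr}, with $\theta'=\hat\theta_N$, over the segment from $\ts$ to $\vartheta_i$. With probability tending to one, the last term of \eqref{eq:iter} has norm at most $b/2$ for every $i$. By induction, all the iterates then lie in $\mathbb B$, the projection has no effect, and
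\[
|\vartheta_i-\ts|\le2^{-i}b+C|Z|+C\sum_{j<i}2^{j-i}|\xi_j|.
\]
The last two iterates are therefore within $O_P(N^{-1/2})$ of $\ts$. This proves (d).

If $\delta_N\to0$ and $B_N\to\infty$, then in the last step $J_i=o_P(1)$ and $\sqrt N\xi_i=o_P(1)$. So \eqref{eq:iter} gives the expansion of $\tilde\theta_N$.

The estimator $\check\theta_N$ is one step of \eqref{eq:iter}, with $\hat\mu_0=0$ and hence $\xi_0=-\mu(\hat\theta_N,\hat\theta_N)$. Suppose that $|\kappa|\to0$. Then $\sqrt N\delta_N\le|\kappa|\to0$, so $\hat\theta_N-\ts=O_P(N^{-1/2})$. Since $f^\circ$ is centered, Lemma \ref{lem:mean} and the Cauchy--Schwarz inequality give
\[
|\mu(\theta,\theta)|\le\frac CN\sum_n\varepsilon_n\max_\zeta|f_n^\circ(\zeta)|\le CN^{-1/2}|\kappa|=o(N^{-1/2}),
\]
uniformly in $\theta$. The expansion of $\check\theta_N$ follows.

Finally, replacing $f^\circ$ by $f^{(j)}$ with $\varrho^j\le1/N$ changes each update by $O(1/N)$. This can be absorbed in $\xi_i$, which justifies the operation count in Section \ref{sec:CAL}.
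\end{proof}

\subsection{The exact maximum likelihood estimator}

\begin{proof}[Proof of Theorem \ref{thm:eff}(c)]
We follow the scheme of \cite[Chapter I]{IH}. Let $Z_N(h)$ be the likelihood ratio in (a), defined whenever $\theta=\ts+h/\sqrt N\in\Theta$. Fix an integer $j>\max(p,2)$ and put $X=Z_N^{1/j}$. Differentiating along a segment and using Jensen's inequality gives
\[
\E|X(h)-X(h')|^j\le|h-h'|^j\sup_\theta\E_\theta|N^{-1/2}S_\theta|^j\le C|h-h'|^j.
\]

Next we test $\ts$ against $\theta$, for large $N$. If $\theta$ lies in a small fixed ball about $\ts$, then by \eqref{eq:mu} the means of $\Psi_{\ts}$ under the two laws differ by at least $c|\theta-\ts|$. Otherwise we use $N^{-1}\{\ell(\theta)-\ell(\ts)\}$. By Lemma \ref{lem:mean} and Assumption \ref{as:ident}, its mean under $\ts$ is at most $-c+C\delta_N$. By Lemma \ref{lem:mean} and \eqref{eq:contrast} with the two parameters exchanged, its mean under $\theta$ is at least $-C\delta_N$. In both cases Lemma \ref{lem:conc}(b) gives an event $\Omega_\theta$, determined by $\bY$, with $\PP_{\ts}(\Omega_\theta)+\PP_\theta(\Omega_\theta^c)\le Ce^{-c|h|^2}$. By the Cauchy--Schwarz inequality,
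\[
\E Z_N(h)^{1/2}\le\PP_{\ts}(\Omega_\theta)^{1/2}+\PP_\theta(\Omega_\theta^c)^{1/2},
\]
and so $\E X(h)\le Ce^{-c|h|^2}$.

Consider the part of the domain inside a unit cube at distance $R$ from the origin. A net of mesh $v\le1$ and (S3) give $\E\sup X\le Cv^{-p}e^{-cR^2}+Cv^\alpha$ on this set. A suitable choice of $v$ makes this at most $Ce^{-cR^2}$, with a smaller $c$. Summing over cubes shows that $\PP(\sup_{|h|>R}Z_N(h)\ge1)\to0$ as $R\to\infty$, uniformly in large $N$. Since $Z_N(0)=1$, the sequence $\sqrt N(\hat\theta_N^{\rm ML}-\ts)$ is tight.

By (S3), $X$ is asymptotically equicontinuous on bounded sets. So is $\exp\{(h^\top\Delta_N-\frac12h^\top I_Nh)/j\}$, which is also bounded away from zero there, in probability. Hence the expansion in (a) is uniform on bounded sets. The quadratic in (a) is uniformly strongly concave, and its maximizer $I_N^{-1}\Delta_N$ is tight. This proves (c).
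\end{proof}

\section{Models without background infection}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
Choose a smooth map $\chi:[0,1]\to[b,1]$ that is the identity on $[2b,1]$. Let $\PP_\theta'$ be the model with transition matrices $K_n(\chi(\eta),\theta)$. All the saturated fields are at least $3b$, so the two models have the same saturated quantities. The modified model satisfies Assumptions \ref{as:network}--\ref{as:regular}.

Under $\PP_\theta'$, let $W_n$ be either $\eta_{n,t}$ or $\teta_{n,t}(\cdot;\vartheta)$. Lemma \ref{lem:mean} gives $|\E W_n-W_n(\bq)|=o(1)$ uniformly. By \eqref{eq:sens} and \eqref{eq:diag}, $|c(W_n)|^2\le C\kappa_n$. For large $N$, Lemma \ref{lem:conc}(b) then gives
\[
\PP_\theta'(W_n<5b/2)\le\exp(-c/\max_k\kappa_k),
\]
which is eventually smaller than any fixed negative power of $N$. The CAL fields are uniformly Lipschitz in $\vartheta$. Take a union bound over $n$, $t$ and a finite net of $\Theta$. Except with probability $N^{-3}$, all the true fields, and all the CAL fields at every $\vartheta$, are at least $2b$.

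On this set of configurations the two models assign the same probabilities and have the same CAL function. Outside it the estimators may be defined arbitrarily. Hence $\PP_\theta$ and $\PP_\theta'$ are within $N^{-3}$ in total variation, uniformly in $\theta$. The data and the at most $N\lceil\log_2N\rceil$ simulations can be coupled to agree with probability tending to one. The statements about $\hat\theta_N$, $\tilde\theta_N$ and $\check\theta_N$ therefore carry over, with the Borel--Cantelli lemma giving the almost sure one.

For $\theta=\ts$ and for $\theta=\ts+h/\sqrt N$, the total variation bound shows that $\PP_\theta(\bY)/\PP_\theta'(\bY)\to1$ in $\PP_\theta'$-probability. By \eqref{eq:chi} this also holds in $\PP_{\ts}'$-probability, and hence in $\PP_{\ts}$-probability. So the expansion in Theorem \ref{thm:eff}(a) carries over as well.

Finally, consider the SIS model. For each individual $k$, fix an observation symbol that has positive probability in state $I$. Consider the event that $k$ is infective up to time $t$ and emits this symbol at every step. Its probability is at least $c^{t+1}$, whatever the field and the parameter, with $c$ independent of $b$. Given these observations, the filter therefore puts mass at least $c^{t+1}$ on $I$. So $\teta_{n,t}(\bq(\theta);\vartheta)$ is at least a constant times $c^{2t+2}\sum_ka_{nk}$, and we may take any sufficiently small $b$.
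\end{proof}

\end{document}
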